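\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathscr H}
\newcommand{\hel}{\mathsf h}
\newcommand{\bW}{\mathbf W}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\OT}{OT}

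\title[Exponential convergence of iterative Bregman projections]{A stability approach to entropic Wasserstein barycenters and exponential convergence of iterative Bregman projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study iterative Bregman projections (IBP), the standard algorithm for entropic Wasserstein barycenters, and its damped version for doubly regularized barycenters. The known guarantees that depend polynomially on the regularization $\eps$ decay like $1/n$. We prove exponential convergence with polynomial rates, by bounding the duality gap with stability estimates for entropic plans. If the inputs satisfy Talagrand's inequality, IBP contracts at rate $1-\Omega(\eps^2)$, even when their supports are unbounded. If they are bounded perturbations of compactly supported log-concave measures, the rate is $1-\Omega(\eps)$ from the first iteration on, and this order is optimal. The constants do not depend on the number of inputs or on their weights, and no regularity of the barycenter is required. The optimal rate persists for histograms and point clouds of resolution $O(\eps)$. At any coarser resolution it holds until the discretization error is reached. One of the inputs may be arbitrary, whereas two arbitrary inputs can make the algorithm exponentially slow. For discretized regular inputs, the number of iterations needed to solve the unregularized problem with accuracy $\alpha$, up to the discretization error, drops from $\tilde O(\alpha^{-2})$ to $\tilde O(\alpha^{-1})$.
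\end{abstract}

\maketitle
\subsection*{Mathematics Subject Classification (2020)} 49Q22, 65K10, 90C25, 60E15

\section{Introduction}

Let $\cX$ be a compact metric space with a reference probability measure $\fm$. Let $\nu_1,\dots,\nu_J$ be probability measures on $\cY\subseteq\R^d$, called the inputs, and let $w_1,\dots,w_J>0$ be weights adding up to one. For a cost $c:\cX\times\cY\to\R$ and parameters $\eps,\tau>0$, the entropic barycenter problem is
\begin{equation}\label{EB}\tag{EB}
\min_{\mu\in\cP(\cX)}\cF(\mu),\qquad \cF(\mu):=\sum_{k=1}^Jw_k\OT_\eps(\mu,\nu_k)+\tau\KL(\mu|\fm).
\end{equation}
Here $\KL$ is the relative entropy, $\Pi(\mu,\nu)$ is the set of couplings, and
\[
\OT_\eps(\mu,\nu):=\min_{\gamma\in\Pi(\mu,\nu)}\int c\,\dd\gamma+\eps\KL(\gamma|\mu\otimes\nu).
\]
For the quadratic cost and $\eps=\tau=0$, this is the Wasserstein barycenter problem of Agueh and Carlier \cite{AC11}. The case $\tau=\eps$ was treated by Benamou, Carlier, Cuturi, Nenna and Peyr\'e \cite{BCCNP15} with iterative Bregman projections (IBP), which became the usual way of computing barycenters \cite{Sol15,PC19}. General pairs $(\eps,\tau)$ were introduced by Chizat \cite{Chi23}, and Va\v{s}kevi\v{c}ius and Chizat \cite{VC23} extended IBP to them by damping the updates.

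Since $\eps$ is small in applications, a convergence rate is informative only if it depends polynomially on $\eps$. For Sinkhorn's algorithm, exponential rates of this kind were found in \cite{CDV24,CCGT24}. For barycenters, to the best of our knowledge, all such guarantees are of order $1/n$ \cite{KDD19,VC23,Pey26}, and it has remained open whether IBP converges exponentially at a polynomial rate. There are two obstacles. The first marginal of the transport plans is now an unknown, which changes at each step and about whose regularity little is known. Moreover, the algorithm is run on discrete inputs, to which the functional inequalities behind \cite{CDV24,CCGT24} do not apply.

In this article we answer the question and determine the optimal order of the rate. Our starting point is an idea of Chiarini, Conforti, Greco and Tamanini \cite{CCGT24}: semiconcavity bounds the relative entropy between two conditional laws of an entropic plan, and gluing these laws along a coupling turns a transport inequality into a stability estimate. We first describe the algorithm, and then state the results.

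\subsection{Background on entropic barycenters and IBP}
The following hypothesis is in force throughout.

\begin{assumption}\label{ass}
The set $\cY$ is closed and convex with non-empty interior. The cost is continuous and twice continuously differentiable in $y$, with $|\nabla_2c|\le\ell$ and $\|\nabla_2^2c\|\le\xi$ on $\cX\times\cY$ for some $\ell>0$ and $\xi\ge0$. Each input satisfies $\int e^{t|y|}\,\dd\nu_k<\infty$ for all $t>0$.
\end{assumption}

The functional $\cF$ is lower semicontinuous and strictly convex on its domain, so it has a unique minimizer $\mu^*$. We write $\pi_k^*$ for the optimal plan between $\mu^*$ and $\nu_k$. Define
\begin{align*}
\sT_\nu\psi(x)&:=-\eps\log\int e^{(\psi(y)-c(x,y))/\eps}\,\nu(\dd y),\\
\sS_\mu\varphi(y)&:=-\eps\log\int e^{(\varphi(x)-c(x,y))/\eps}\,\mu(\dd x),
\end{align*}
and set $\theta:=\min\{\eps,\tau\}$. The algorithm starts from $\ell$-Lipschitz functions $\psi_1^0,\dots,\psi_J^0$, for instance $\psi_k^0=0$, and iterates
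\begin{equation}\label{eq:algo}
\left\{
\begin{aligned}
\varphi_k^n&=\sT_{\nu_k}\psi_k^n,\\
\mu^n&=Z_n^{-1}\exp\Big(-\frac1\tau\sum_kw_k\varphi_k^n\Big)\fm,\\
\psi_k^{n+1}&=\Big(1-\frac\theta\eps\Big)\psi_k^n+\frac\theta\eps\,\sS_{\mu^n}\varphi_k^n,
\end{aligned}
\right.
\end{equation}
where $Z_n$ is the normalizing constant. This is the damped Sinkhorn algorithm of \cite{VC23}. The associated plans
\[
\pi_k^n:=e^{(\varphi_k^n(x)+\psi_k^n(y)-c(x,y))/\eps}\,\mu^n\otimes\nu_k
\]
all have first marginal $\mu^n$, and we denote their second marginals by $\nu_k^n$. When $\tau=\eps$, one step rescales each $\pi_k^n$ so that its second marginal becomes $\nu_k$, and then replaces the $J$ first marginals by their normalized weighted geometric mean. This is IBP.

We measure the error by the duality gap
\[
\Delta_n:=\cF(\mu^*)-\cE_n,\qquad \cE_n:=\sum_kw_k\int\psi_k^n\,\dd\nu_k-\tau\log Z_n.
\]
It controls both the barycenter and the plans. Indeed, by Lemma~\ref{lem:gap} below,
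\begin{equation}\label{eq:controls}
\tau\KL(\mu^*|\mu^n)\le\Delta_n,\qquad \theta\sum_kw_k\KL(\pi_k^*|\pi_k^n)\le\Delta_n.
\end{equation}

\subsection{Stability of entropic plans}\label{sec:stab}
Fix any $\mu\in\cP(\cX)$, a measure $\nu\in\cP(\cY)$ with all exponential moments, and an $\ell$-Lipschitz function $\psi$. Put $\varphi=\sT_\nu\psi$ and consider the plan
\begin{equation}\label{eq:gibbs}
\tilde\pi:=e^{(\varphi(x)+\psi(y)-c(x,y))/\eps}\,\mu\otimes\nu .
\end{equation}
Its marginals are $\mu$ and $\tilde\nu:=e^{(\psi-\sS_\mu\varphi)/\eps}\nu$. The optimal plan $\pi$ for $\OT_\eps(\mu,\nu)$ minimizes $\KL(\cdot|\tilde\pi)$ over $\Pi(\mu,\nu)$, because the two objectives differ by an affine change. We want to bound $\KL(\pi|\tilde\pi)$ in terms of $\nu$ and $\tilde\nu$, uniformly in $\mu$.

A function $f$ is called $\Lambda$-semiconcave if $f-\frac\Lambda2|\cdot|^2$ is concave. In our notation, the stability theorem of \cite{CCGT24} reads as follows. We include its proof in Section~\ref{sec:main}.

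\begin{theorem}[\cite{CCGT24}]\label{thm:ccgt}
If $c(x,\cdot)-\sS_\mu\varphi$ is $\Lambda$-semiconcave for every $x$, then
\[
\eps\KL(\pi|\tilde\pi)\le\eps\KL(\nu|\tilde\nu)+\frac\Lambda2\bW_2^2(\nu,\tilde\nu).
\]
The hypothesis always holds with $\Lambda=2\xi+\ell^2/\eps$.
\end{theorem}

A bound on $\Lambda$ that is uniform in $\eps$ would require a regularity theory for barycenters. Our first result does without it, and also applies to discrete $\nu$. When $\cY$ is compact with diameter $D$, we set
\[
M:=\max\big\{\eps,\ \ell D+\tfrac12\xi D^2\big\}.
\]
We write $\hel^2(\nu,\tilde\nu):=\int(\sqrt{\dd\nu}-\sqrt{\dd\tilde\nu})^2$ for the squared Hellinger distance, which is at most $\KL(\nu|\tilde\nu)$.

\begin{definition}\label{def:reg}
Let $\kappa\ge1$. A measure $\hat\nu\in\cP(\cY)$ is \emph{$\kappa$-regular} if $\hat\nu=g\rho$, where $\rho\in\cP(\cY)$ has a log-concave density and $\sup g\le\kappa\inf g$. The \emph{defect} $\delta_\kappa(\nu)$ of $\nu\in\cP(\cY)$ is zero if $\bW_\infty(\nu,\hat\nu)\le\eps/(2\ell)$ for some $\kappa$-regular $\hat\nu$. Otherwise,
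\[
\delta_\kappa(\nu):=3\ell\,\inf\{\bW_1(\nu,\hat\nu):\hat\nu\text{ is $\kappa$-regular}\}.
\]
\end{definition}

\begin{theorem}[Hellinger stability of entropic plans]\label{thm:hel}
Let $\cY$ be compact. For every $\kappa\ge1$,
\[
\eps\KL(\pi|\tilde\pi)\le224\,\kappa M\,\hel^2(\nu,\tilde\nu)+\delta_\kappa(\nu).
\]
\end{theorem}

The proof begins like that of Theorem~\ref{thm:ccgt}. By semiconcavity of the cost, the relative entropy between two conditional laws of an entropic plan is bounded by the Bregman divergence of a convex function $\Psi$. We do not bound this divergence by $\Lambda|y-z|^2/2$, but keep it as a transport cost. A log-concave measure tilted by $e^{-\Psi/M}$ satisfies a transport inequality for exactly this cost, and the tilt is bounded. Hence no bound on $\nabla^2\Psi$ is needed.

\subsubsection*{Literature review: stability}
The transport inequality with Bregman cost goes back to Bobkov and Ledoux \cite{BL00}; see Cordero-Erausquin \cite{CE17}. Tilting a log-concave measure by a convex potential in order to bound the variance of a difference of potentials is an idea of Delalande and M\'erigot \cite{DM23}. It was adapted to entropic transport in \cite{Del22} and to semiconcave costs in \cite{CDV24}. These works use the Brascamp--Lieb or Pr\'ekopa--Leindler inequality, and our Lemma~\ref{lem:var} is a transport version of their estimate. What we add is its extension to measures that are only close to a regular one (Lemma~\ref{lem:var2}), and the resulting Hellinger bound.

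\subsection{Exponential convergence of IBP}
Recall that $\nu$ satisfies Talagrand's inequality $\mathrm{TI}(T)$ if $\bW_2^2(\nu',\nu)\le2T\KL(\nu'|\nu)$ for all $\nu'\in\cP(\cY)$. The first convergence theorem allows unbounded inputs.

\begin{theorem}[Exponential convergence under Talagrand's inequality]\label{thm:TI}
Assume that every $\nu_k$ satisfies $\mathrm{TI}(T)$. Let $\Lambda$ be such that $c(x,\cdot)-\sS_{\mu^n}\varphi_k^n$ is $\Lambda$-semiconcave for all $x,k,n$; one may always take $\Lambda=2\xi+\ell^2/\eps$. Then
\[
\Delta_n\le\Big(1+\frac{\theta}{\max\{\eps,\Lambda T\}}\Big)^{-\lfloor n/2\rfloor}\Delta_0\qquad\text{for all }n\ge0.
\]
\end{theorem}

For IBP this gives the rate $1-\Omega(\eps^2)$. Our main result improves it to $1-\Omega(\eps)$.

\begin{theorem}[Exponential convergence at the optimal rate]\label{thm:main}
Let $\cY$ be compact and $\kappa\ge1$. Then $\Delta_0\le4M$, and the following bounds hold for all inputs and all $n\ge0$.
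\begin{enumerate}[label=(\roman*)]
\item\label{it:all} We have
\[
\Delta_n\le\Big(1-\frac{\theta}{224\,\kappa M}\Big)^n\Delta_0+\sum_{k=1}^Jw_k\,\delta_\kappa(\nu_k).
\]
\item\label{it:one} The defect of one input may be omitted:
\[
\Delta_n\le\Big(1-\frac{w_1\theta}{\tau+450\,\kappa M}\Big)^n\Delta_0+\sum_{k=2}^Jw_k\,\delta_\kappa(\nu_k).
\]
\end{enumerate}
In particular, if all inputs except possibly one have zero defect, then $\Delta_n\to0$ exponentially fast.
\end{theorem}

The rates in Theorems~\ref{thm:TI} and \ref{thm:main}\ref{it:all} do not involve $J$, the weights or $\fm$. The dimension enters only through the displayed constants. The space $\cX$ may be a finite grid or a continuum.

\subsection{Examples of application}
We begin with the quadratic cost. Subtracting $|y|^2/2$ from both $c$ and $\psi_k^0$ leaves $\mu^n$, $\pi_k^n$ and $\Delta_n$ unchanged. We may therefore work with $c(x,y)=|x|^2/2-\langle x,y\rangle$.

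\begin{proposition}[Quadratic cost]\label{prop:quad}
Let $\cX\subseteq\{x\in\R^d:|x|\le R\}$, let $c$ be as above, and let the $\psi_k^0$ be $R$-Lipschitz.
\begin{enumerate}[label=(\roman*)]
\item If all inputs satisfy $\mathrm{TI}(T)$ and $\eps\le R\sqrt T$, then
\[
\Delta_n\le\Big(1+\frac{\theta\eps}{TR^2}\Big)^{-\lfloor n/2\rfloor}\Delta_0 .
\]
\item If $\cY$ has diameter $D$, all inputs have log-concave densities and $\eps\le RD$, then
\[
\Delta_n\le\Big(1-\frac{\theta}{224\,RD}\Big)^n\Delta_0 .
\]
\end{enumerate}
\end{proposition}

The first item covers Gaussian and strongly log-concave inputs on $\R^d$. The next result concerns the data on which IBP is run in practice.

\begin{proposition}[Histograms and point clouds]\label{prop:discrete}
Let $\cY$ be compact and set $q=\theta/(224\kappa M)$.
\begin{enumerate}[label=(\roman*)]
\item Let $\cY=[0,1]^d$ be divided into $p^d$ equal cubes. Suppose that each input is supported on their centers, and that its largest weight is at most $\kappa$ times its smallest one. If $p\ge\ell\sqrt d/\eps$, then $\Delta_n\le(1-q)^n\Delta_0$.
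\item Let $\hat\nu_1,\dots,\hat\nu_J$ be $\kappa$-regular, and let $\nu_k$ be any approximation of $\hat\nu_k$, such as an empirical measure. Then, for every $\eps>0$,
\[
\Delta_n\le(1-q)^n\Delta_0+3\ell\sum_kw_k\bW_1(\nu_k,\hat\nu_k).
\]
\end{enumerate}
\end{proposition}

Replacing the $\hat\nu_k$ by the $\nu_k$ may already change $\cF$ by $\ell\sum_kw_k\bW_1(\nu_k,\hat\nu_k)$. The last term above is therefore of the order of the error made before the algorithm is started.

We next turn to the unregularized objective $\cF_0(\mu):=\sum_kw_k\OT_0(\mu,\nu_k)$. We need the marginal error
\[
\cA_n:=\sum_kw_k\KL(\nu_k|\nu_k^n),
\]
which the algorithm computes as it runs.

\begin{proposition}[Unregularized barycenters]\label{prop:unreg}
Let $\cY$ be compact, let $\cX$ have $N\ge3$ points, and let $\fm$ be uniform. For $0<\alpha\le\ell D$, take $\eps=\tau=\alpha/\log N$ and
\[
n_0=\Big\lceil\frac{224\,\kappa M\log N}{\alpha}\,\log\frac{4M}{\alpha}\Big\rceil .
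\]
If $n$ minimizes $\cA_n$ over $n_0\le n<2n_0$, then
\[
\cF_0(\mu^n)-\min\cF_0\le2\alpha+2\sum_kw_k\,\delta_\kappa(\nu_k).
\]
\end{proposition}

Finally, two examples show that Theorem~\ref{thm:main} is sharp for IBP.

\begin{proposition}[Lower bounds]\label{prop:lower}
Let $\cX=\cY=[-1,1]$ with $\fm$ uniform and $c(x,y)=(x-y)^2/2$, so that $\ell=2$. Let $\tau=\eps$, $J=2$, $w_1=w_2=1/2$ and $\nu_1=\nu_2=\nu$. There is $\lambda\in(0,1)$ such that, for every $n$, the supremum of $\Delta_n/\Delta_0$ over $\ell$-Lipschitz initializations is at least $\lambda^{2n}$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $\nu$ is uniform on $[-1,1]$, then $\lambda\ge1-3\eps$;
\item if $\nu$ gives mass $1/2$ to each of $-1$ and $1$, then $\lambda\ge1-4e^{-1/(2\eps)}$.
\end{enumerate}
\end{proposition}

By (i), the order $\eps$ of the rate cannot be improved. By (ii), no polynomial exponential rate holds for arbitrary inputs, and the defects of two inputs cannot both be omitted in Theorem~\ref{thm:main}\ref{it:one}. We do not claim optimality of the rate in Theorem~\ref{thm:TI}, or of the dependence on $\tau$. The case in which $\cX$ and $\cY$ are both unbounded is not covered.

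\subsection{Literature review: barycenter algorithms}

\subsubsection*{Sublinear rates}
Kroshnin et al.\ \cite{KDD19} analyzed IBP on finite spaces. They showed that $\tilde O(\alpha^{-2})$ iterations give accuracy $\alpha$ for the unregularized problem. The bound $\Delta_n=O(\|c\|_\infty^2/(\theta n))$ was proved for all $(\eps,\tau)$ in \cite{VC23}. Recently, Peyr\'e \cite{Pey26} gave a general framework for $O(1/n)$ rates of Bregman projection methods, with constants linear in $1/\eps$. These results need no regularity of the inputs. For the unregularized discrete problem, a different algorithm attains $\tilde O(\alpha^{-1})$ iterations for all inputs \cite{DT21}. Proposition~\ref{prop:unreg} shows that plain IBP does the same on discretized regular inputs.

\subsubsection*{Exponential rates}
In finite dimension, error bounds for block coordinate methods \cite{LT92} give asymptotic linear convergence, but no explicit rate. Carlier \cite{Car22} proved linear convergence of the multimarginal Sinkhorn algorithm, with constants exponential in $1/\eps$. That algorithm has prescribed marginals and differs from \eqref{eq:algo}. The polynomial rates of \cite{CDV24,CCGT24} concern the problem with two prescribed marginals, one of which satisfies a convexity condition or a transport inequality.

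\subsubsection{A comparison for IBP}
Table~\ref{tab} summarizes the case $\tau=\eps$, showing only the dependence on $\eps$ and $n$.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Inputs} & \cite{KDD19,VC23,Pey26} & \textbf{This article}\\
\hline
$\mathrm{TI}(T)$, possibly unbounded & $1/(\eps n)$ if $c$ is bounded & $e^{-\Omega(\eps^2n)}$\\
\hline
$\kappa$-regular, except possibly one & $1/(\eps n)$ & $e^{-\Omega(\eps n)}$, optimal\\
\hline
discretized at resolution $O(\eps)$ & $1/(\eps n)$ & $e^{-\Omega(\eps n)}$\\
\hline
discretized with $\bW_1$-error $r$ & $1/(\eps n)$ & $e^{-\Omega(\eps n)}+O(r)$\\
\hline
\end{tabular}
\caption{Bounds on $\Delta_n$ with polynomial dependence on $\eps$.}
\label{tab}
\end{table}

\section{Proofs}

\subsection{Preliminaries}
If $\varphi$ is bounded, then $\sS_\mu\varphi$ is $\ell$-Lipschitz. If $\psi$ is Lipschitz, then $\sT_{\nu_k}\psi$ is bounded, by Assumption~\ref{ass}. By induction, all $\psi_k^n$ are $\ell$-Lipschitz and all $\varphi_k^n$ are bounded. This makes every integral in the next two lemmas well defined. We write
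\[
Q_k^n(x,\dd y):=e^{(\varphi_k^n(x)+\psi_k^n(y)-c(x,y))/\eps}\,\nu_k(\dd y),
\]
so that $Q_k^n$ is a Markov kernel and $\pi_k^n=\mu^n\otimes Q_k^n$.

\begin{lemma}\label{lem:gap}
For every $\mu\in\cP(\cX)$,
\begin{equation}\label{eq:gap}
\cF(\mu)-\cE_n=\tau\KL(\mu|\mu^n)+\eps\sum_kw_k\min_{\gamma\in\Pi(\mu,\nu_k)}\KL(\gamma|\mu\otimes Q_k^n).
\end{equation}
In particular, \eqref{eq:controls} holds, and $\Delta_n$ is at most the right-hand side of \eqref{eq:gap} for any $\mu$.
\end{lemma}

\begin{proof}
For $\gamma\in\Pi(\mu,\nu_k)$, the definitions of $Q_k^n$ and $\mu^n$ give
\begin{align*}
\int c\,\dd\gamma+\eps\KL(\gamma|\mu\otimes\nu_k)&=\eps\KL(\gamma|\mu\otimes Q_k^n)+\int\varphi_k^n\,\dd\mu+\int\psi_k^n\,\dd\nu_k,\\
\tau\KL(\mu|\fm)+\sum_kw_k\int\varphi_k^n\,\dd\mu&=\tau\KL(\mu|\mu^n)-\tau\log Z_n .
\end{align*}
Minimizing over $\gamma$ and summing yields \eqref{eq:gap}. For \eqref{eq:controls}, take $\mu=\mu^*$ and use the chain rule $\KL(\pi_k^*|\pi_k^n)=\KL(\mu^*|\mu^n)+\KL(\pi_k^*|\mu^*\otimes Q_k^n)$.
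\end{proof}

Besides $\cA_n$, we need the reversed error $\cR_n:=\sum_kw_k\KL(\nu_k^n|\nu_k)$. Without the term $\cR_{n+1}$, the next inequality is due to \cite{VC23}. The extra term is what allows us to apply Talagrand's inequality for the inputs themselves.

\begin{lemma}\label{lem:progress}
For all $n\ge0$ we have $\Delta_n-\Delta_{n+1}\ge\theta(\cA_n+\cR_{n+1})$.
\end{lemma}

\begin{proof}
Since $\nu_k^n=e^{(\psi_k^n-\sS_{\mu^n}\varphi_k^n)/\eps}\nu_k$, the update \eqref{eq:algo} reads
\[
\psi_k^{n+1}-\psi_k^n=\theta\log\frac{\dd\nu_k}{\dd\nu_k^n}.
\]
Therefore $\Delta_n-\Delta_{n+1}=\theta\cA_n-\tau\log(Z_{n+1}/Z_n)$. Consider
\[
I:=\tau\KL(\mu^{n+1}|\mu^n)+\eps\sum_kw_k\KL(\pi_k^{n+1}|\mu^{n+1}\otimes Q_k^n).
\]
When the densities are written out, the terms containing $\varphi_k^{n+1}-\varphi_k^n$ cancel, and
\[
I=-\tau\log\frac{Z_{n+1}}{Z_n}+\theta\sum_kw_k\int\log\frac{\dd\nu_k}{\dd\nu_k^n}\,\dd\nu_k^{n+1}.
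\]
On the other hand, the chain rule and data processing give
\[
I\ge\theta\sum_kw_k\KL(\pi_k^{n+1}|\pi_k^n)\ge\theta\sum_kw_k\KL(\nu_k^{n+1}|\nu_k^n).
\]
Comparing the last two displays, we get $-\tau\log(Z_{n+1}/Z_n)\ge\theta\cR_{n+1}$.
\end{proof}

\subsection{Proof of the main results}\label{sec:main}
Fix $\mu\in\cP(\cX)$ and write $\sS=\sS_\mu$. For a bounded function $f$ on $\cX$ and $y\in\cY$, define the probability measure
\[
P_y^f(\dd x):=e^{(f(x)+\sS f(y)-c(x,y))/\eps}\,\mu(\dd x).
\]
The plan \eqref{eq:gibbs} disintegrates as $\tilde\pi(\dd x,\dd y)=P_y^\varphi(\dd x)\,\tilde\nu(\dd y)$. Differentiating under the integral sign gives
\begin{equation}\label{eq:deriv}
\begin{aligned}
\nabla\sS f(y)&=\int\nabla_2c(x,y)\,P_y^f(\dd x),\\
\nabla^2\sS f(y)&=\int\nabla_2^2c(x,y)\,P_y^f(\dd x)-\frac1\eps\Cov_{P_y^f}\big(\nabla_2c(\cdot,y)\big).
\end{aligned}
\end{equation}
For a differentiable function $\Psi$, set
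\[
B_\Psi(z,y):=\Psi(z)-\Psi(y)-\langle\nabla\Psi(y),z-y\rangle .
\]
Part (i) of the next lemma is the key estimate of \cite{CCGT24}. Part (ii) is the same computation, stopped before the Hessian of the potential is bounded.

\begin{lemma}\label{lem:cond}
Let $f$ be bounded and $y,z,y_0\in\cY$.
\begin{enumerate}[label=(\roman*)]
\item If $c(x,\cdot)-\sS f$ is $\Lambda$-semiconcave for all $x$, then $\eps\KL(P_y^f|P_z^f)\le\frac\Lambda2|y-z|^2$.
\item With $\Psi:=\frac\xi2|\cdot-y_0|^2-\sS f$, we have $\eps\KL(P_y^f|P_z^f)\le B_\Psi(z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_x:=c(x,\cdot)-\sS f$. By \eqref{eq:deriv}, $\int\nabla u_x(y)\,P_y^f(\dd x)=0$. Hence
\[
\eps\KL(P_y^f|P_z^f)=\int\big(u_x(z)-u_x(y)\big)P_y^f(\dd x)=\int B_{u_x}(z,y)\,P_y^f(\dd x).
\]
In case (i), $B_{u_x}(z,y)\le\frac\Lambda2|y-z|^2$. In case (ii), $u_x-\Psi=c(x,\cdot)-\frac\xi2|\cdot-y_0|^2$ is concave, so $B_{u_x}\le B_\Psi$.
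\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ccgt}]
Let $\sigma(\dd y,\dd z)$ be a coupling of $\nu$ and $\tilde\nu$. The glued plan
\[
\gamma(\dd x,\dd y):=\int_{z\in\cY}P_z^\varphi(\dd x)\,\sigma(\dd y,\dd z)
\]
belongs to $\Pi(\mu,\nu)$. By the chain rule and convexity of the relative entropy,
\begin{equation}\label{eq:glue}
\KL(\pi|\tilde\pi)\le\KL(\gamma|\tilde\pi)\le\KL(\nu|\tilde\nu)+\int\KL(P_z^\varphi|P_y^\varphi)\,\dd\sigma .
\end{equation}
Apply Lemma~\ref{lem:cond}(i) and optimize over $\sigma$. The value $\Lambda=2\xi+\ell^2/\eps$ is admissible by \eqref{eq:deriv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TI}]
Take $\mu=\mu^n$ in Lemma~\ref{lem:gap}. Apply Theorem~\ref{thm:ccgt} to each $\pi_k^n$, and then $\mathrm{TI}(T)$. This gives
\[
\Delta_n\le\eps\cA_n+\frac\Lambda2\sum_kw_k\bW_2^2(\nu_k,\nu_k^n)\le\max\{\eps,\Lambda T\}\,(\cA_n+\cR_n).
\]
For $n\ge1$, Lemma~\ref{lem:progress} gives $\theta(\cA_n+\cR_n)\le\Delta_{n-1}-\Delta_{n+1}$. It also shows that $\Delta_n$ is non-increasing. Hence
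\[
\frac{\theta}{\max\{\eps,\Lambda T\}}\,\Delta_{n+1}\le\Delta_{n-1}-\Delta_{n+1},
\]
and the claim follows by induction.
\end{proof}

For the rest of this subsection $\cY$ is compact. We use the following transport inequality \cite{BL00,CE17}, whose short proof we recall.

\begin{lemma}\label{lem:BL}
Let $\rho\in\cP(\cY)$ have a log-concave density, let $W\in C^1(\cY)$, and let $m\propto e^{-W}\rho$ be a probability measure. If $\KL(m'|m)<\infty$, then the $\bW_2$-optimal coupling $\sigma(\dd y,\dd z)$ of $m$ and $m'$ satisfies
\[
\int B_W(z,y)\,\dd\sigma\le\KL(m'|m).
\]
\end{lemma}

\begin{proof}
Let $m_s$ be the law of $y+s(z-y)$ under $\sigma$. Since $\rho$ is log-concave, $s\mapsto\KL(m_s|\rho)$ is convex \cite[Section~9.4]{AGS08}. Moreover, $\KL(m_s|m)$ and $\KL(m_s|\rho)+\int W\,\dd m_s$ differ by a constant. Therefore
\[
0\le\KL(m_s|m)\le s\KL(m'|m)-\int\big[(1-s)W(y)+sW(z)-W(y+s(z-y))\big]\dd\sigma .
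\]
Divide by $s$ and let $s\downarrow0$, using dominated convergence.
\end{proof}

For bounded functions $f,f'$ on $\cX$, define
\begin{equation}\label{eq:Gbeta}
\begin{aligned}
G_{f,f'}(y)&:=\sS f(y)-\sS f'(y)=\eps\log\int e^{(f'-f)/\eps}\,\dd P_y^f,\\
\beta_{f,f'}(y)&:=\eps\KL(P_y^f|P_y^{f'})=G_{f,f'}(y)-\int(f'-f)\,\dd P_y^f .
\end{aligned}
\end{equation}
The function $G_{f,f'}$ is $2\ell$-Lipschitz, so its oscillation is at most $2M$.

\begin{lemma}\label{lem:var}
If $\hat\nu$ is $\kappa$-regular, then for all bounded $f,f'$,
\[
\Var_{\hat\nu}(G_{f,f'})\le5e\,\kappa M\int\beta_{f,f'}\,\dd\hat\nu .
\]
\end{lemma}

\begin{proof}
Write $G=G_{f,f'}$ and $\beta=\beta_{f,f'}$, and let $\Psi$ be as in Lemma~\ref{lem:cond}(ii). The Donsker--Varadhan inequality and that lemma give, for all $y,z\in\cY$,
\[
G(y)-\beta(y)=\int(f'-f)\,\dd P_y^f\le G(z)+\eps\KL(P_y^f|P_z^f)\le G(z)+B_\Psi(z,y).
\]
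Let $\hat\nu=g\rho$ as in Definition~\ref{def:reg}. Consider the probability measures $m\propto e^{-\Psi/M}\rho$ and $m'\propto e^{-G/M}m$. Integrate the last inequality against the coupling of Lemma~\ref{lem:BL}, with $W=\Psi/M$. We obtain
\[
\int G\,\dd m-\int G\,\dd m'-M\KL(m'|m)\le\int\beta\,\dd m .
\]
By the choice of $m'$, the left-hand side equals $M\log\int e^{-U}\dd m$, where $U:=(G-\int G\,\dd m)/M$. The variable $U$ is centered and has oscillation at most $2$, so $|U|\le2$ and $\int U^2\,\dd m\le1$. We have $e^{-u}\ge1-u+u^2/4$ for $u\le2$, and $\log(1+v/4)\ge v/5$ for $v\in[0,1]$. It follows that
\[
\Var_m(G)\le5M\int\beta\,\dd m .
\]
The oscillation of $\Psi$ is at most $M$, so $r:=\dd\hat\nu/\dd m$ satisfies $\sup r\le e\kappa\inf r$. As in the Holley--Stroock argument \cite{HS87}, we conclude from $\Var_{\hat\nu}(G)\le(\sup r)\Var_m(G)$ and $(\inf r)\int\beta\,\dd m\le\int\beta\,\dd\hat\nu$.
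\end{proof}

We now pass to arbitrary measures.

\begin{lemma}\label{lem:var2}
For every $\nu\in\cP(\cY)$ and all bounded $f,f'$,
\[
\Var_\nu(G_{f,f'})\le54\,\kappa M\Big(\int\beta_{f,f'}\,\dd\nu+\delta_\kappa(\nu)\Big).
\]
\end{lemma}

\begin{proof}
Again write $G=G_{f,f'}$ and $\beta=\beta_{f,f'}$, and let $\hat\nu$ be $\kappa$-regular. We treat the two cases of Definition~\ref{def:reg} separately.

\smallskip
\noindent\textbf{Case 1: $\bW_\infty(\nu,\hat\nu)\le\eps/(2\ell)$.}
Let $|y-z|\le\eps/(2\ell)$ and put $L:=\dd P_z^f/\dd P_y^f$. The oscillation of $\log L$ on $\cX$ is at most $2\ell|y-z|/\eps\le1$. Hence $\sup L\le e\inf L\le e$. Set $\vartheta(u):=e^u-1-u\ge0$. Minimizing explicitly in $a$, we find
\[
\beta(z)=\eps\min_{a\in\R}\int\vartheta\Big(\frac{f'-f-a}{\eps}\Big)\dd P_z^f ,
\]
and the same formula holds at $y$. Therefore
\begin{equation}\label{eq:betacomp}
\beta(z)\le e\,\beta(y).
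\end{equation}
Next, \eqref{eq:Gbeta} gives
\[
G(z)-G(y)=\eps\log\int L\,\dd P_y^{f'}-\eps\log\int L\,\dd P_y^f ,
\]
the last integral being equal to one. Both integrals are at least $\inf L$. By Pinsker's inequality, they differ by at most $(\sup L-\inf L)\sqrt{\beta(y)/(2\eps)}$. Thus
\begin{equation}\label{eq:Gcomp}
|G(z)-G(y)|^2\le\tfrac12(e-1)^2\eps\,\beta(y)\le\tfrac32M\beta(y).
\end{equation}
Couple $Y\sim\nu$ and $\hat Y\sim\hat\nu$ so that $|Y-\hat Y|\le\eps/(2\ell)$ almost surely. Lemma~\ref{lem:var}, \eqref{eq:betacomp} and \eqref{eq:Gcomp} yield
\begin{align*}
\Var_\nu(G)^{1/2}&\le\Var_{\hat\nu}(G)^{1/2}+\|G(Y)-G(\hat Y)\|_{L^2}\\
&\le\Big(\sqrt{5e^2\kappa M}+\sqrt{3M/2}\Big)\Big(\int\beta\,\dd\nu\Big)^{1/2}.
\end{align*}
The claim follows because $(\sqrt5\,e+\sqrt{3/2})^2<54$.

\smallskip
\noindent\textbf{Case 2: the general case.}
The function $\beta$ has no useful Lipschitz bound, so we replace it by a second difference. Let $\bar f:=(f+f')/2$ and
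\[
j:=2\sS\bar f-\sS f-\sS f'.
\]
This function is $4\ell$-Lipschitz, and \eqref{eq:Gbeta} gives
\[
j=\beta_{\bar f,f}+\beta_{\bar f,f'},\qquad \beta=j+2\beta_{f,\bar f}\ge j,\qquad G=G_{\bar f,f'}-G_{\bar f,f}.
\]
Applying Lemma~\ref{lem:var} to the pairs $(\bar f,f')$ and $(\bar f,f)$, we get
\[
\Var_{\hat\nu}(G)\le28\,\kappa M\int j\,\dd\hat\nu\le28\,\kappa M\Big(\int\beta\,\dd\nu+4\ell\,\bW_1(\nu,\hat\nu)\Big).
\]
The function $(G-\int G\,\dd\hat\nu)^2$ is $8M\ell$-Lipschitz. Hence
\[
\Var_\nu(G)\le\Var_{\hat\nu}(G)+8M\ell\,\bW_1(\nu,\hat\nu)\le28\,\kappa M\int\beta\,\dd\nu+120\,\kappa M\ell\,\bW_1(\nu,\hat\nu).
\]
Take the infimum over $\hat\nu$ and note that $120\le3\cdot54$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hel}]
The cost is bounded, so there is a bounded Schr\"odinger potential $f$ such that $\pi(\dd x,\dd y)=P_y^f(\dd x)\,\nu(\dd y)$; see \cite{Nut21}. Put $G:=G_{f,\varphi}$, $\mathcal D:=\int\beta_{f,\varphi}\,\dd\nu$ and $\hel:=\hel(\nu,\tilde\nu)$. By the chain rule,
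\begin{equation}\label{eq:chain}
\eps\KL(\pi|\tilde\pi)=\eps\KL(\nu|\tilde\nu)+\mathcal D .
\end{equation}
Both plans have first marginal $\mu$. Therefore \eqref{eq:Gbeta} gives
\[
\mathcal D=\int G\,\dd\nu-\int(\varphi-f)\,\dd\mu,\qquad
0\le\int\beta_{\varphi,f}\,\dd\tilde\nu=-\int G\,\dd\tilde\nu+\int(\varphi-f)\,\dd\mu .
\]
Adding these, we obtain $\mathcal D\le\int G\,\dd(\nu-\tilde\nu)$.

Let $p:=\dd\tilde\nu/\dd\nu$ and write $1-p=2(1-\sqrt p)-(1-\sqrt p)^2$. We center $G$ under $\nu$, and then use the Cauchy--Schwarz inequality and Lemma~\ref{lem:var2}:
\[
\mathcal D\le2\hel\,\Var_\nu(G)^{1/2}+2M\hel^2\le\tfrac12\big(\mathcal D+\delta_\kappa(\nu)\big)+(108\kappa+2)M\hel^2 .
\]
Hence $\mathcal D\le220\,\kappa M\hel^2+\delta_\kappa(\nu)$.

It remains to bound the first term in \eqref{eq:chain}. The function $\log p=(\psi-\sS\varphi)/\eps$ has oscillation at most $2M/\eps$, and $\int p\,\dd\nu=1$. So $|\log p|\le2M/\eps$. The inequality
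\[
\KL(\nu|\tilde\nu)\le\big(2+\log\|\dd\nu/\dd\tilde\nu\|_\infty\big)\,\hel^2
\]
of Birg\'e and Massart \cite[Lemma~5]{BM98} then gives $\eps\KL(\nu|\tilde\nu)\le4M\hel^2$. Inserting both bounds in \eqref{eq:chain} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|\log(\dd\nu_k/\dd\nu_k^0)|\le2M/\eps$ and $|\log(\dd P_z^\varphi/\dd P_y^\varphi)|\le2M/\eps$. Lemma~\ref{lem:gap} with $\mu=\mu^0$ and \eqref{eq:glue} therefore give $\Delta_0\le4M$.

Suppose that $\Delta_n\le K\cA_n+\delta$ for all $n$, with constants $K\ge\theta$ and $\delta\ge0$. Then Lemma~\ref{lem:progress} gives $\Delta_{n+1}-\delta\le(1-\theta/K)(\Delta_n-\delta)$, and so
\[
\Delta_n\le(1-\theta/K)^n\Delta_0+\delta .
\]
It thus suffices to find such $K$ and $\delta$ in each of the two cases.

\smallskip
\noindent\textbf{Proof of \ref{it:all}.}
Take $\mu=\mu^n$ in Lemma~\ref{lem:gap} and apply Theorem~\ref{thm:hel} to each $\pi_k^n$. Since $\hel^2\le\KL$, we get
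\begin{equation}\label{eq:PL}
\Delta_n\le\cF(\mu^n)-\cE_n\le224\,\kappa M\cA_n+\sum_kw_k\,\delta_\kappa(\nu_k).
\end{equation}

\noindent\textbf{Proof of \ref{it:one}.}
Here we let the first input choose the barycenter. Set $a:=\KL(\nu_1|\nu_1^n)$ and
\[
\gamma_1(\dd x,\dd y):=\frac{\dd\nu_1}{\dd\nu_1^n}(y)\,\pi_1^n(\dd x,\dd y).
\]
Let $\mu'$ be the first marginal of $\gamma_1$. Then $\gamma_1\in\Pi(\mu',\nu_1)$, and by the chain rule
\[
a=\KL(\gamma_1|\pi_1^n)=\KL(\mu'|\mu^n)+\KL(\gamma_1|\mu'\otimes Q_1^n).
\]
For $k\ge2$, the plan $\mu'\otimes Q_k^n$ has the form \eqref{eq:gibbs} with $\mu=\mu'$. Let $\nu_k'$ be its second marginal. By data processing, $\hel^2(\nu_k',\nu_k^n)\le\KL(\mu'|\mu^n)\le a$. The triangle inequality for $\hel$ gives
\[
\hel^2(\nu_k,\nu_k')\le2\KL(\nu_k|\nu_k^n)+2a .
\]
Now use Lemma~\ref{lem:gap} with $\mu=\mu'$. We take the competitor $\gamma_1$ for $k=1$, and apply Theorem~\ref{thm:hel} for $k\ge2$. This yields
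\begin{align*}
\Delta_n&\le\max\{\tau,\eps\}\,a+\sum_{k\ge2}w_k\Big[448\,\kappa M\big(\KL(\nu_k|\nu_k^n)+a\big)+\delta_\kappa(\nu_k)\Big]\\
&\le\frac{\tau+450\,\kappa M}{w_1}\,\cA_n+\sum_{k\ge2}w_k\,\delta_\kappa(\nu_k).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Propositions \ref{prop:quad} and \ref{prop:discrete}}
In Proposition~\ref{prop:quad} we have $\ell=R$ and $\xi=0$. Item (i) is Theorem~\ref{thm:TI} with $\Lambda=R^2/\eps$. Item (ii) is Theorem~\ref{thm:main}\ref{it:all} with $\kappa=1$ and $M=RD$.

For Proposition~\ref{prop:discrete}(i), spread each atom of $\nu_k$ uniformly over its cube. The resulting measure $\hat\nu_k$ is $\kappa$-regular, with $\rho$ uniform on $[0,1]^d$. Moreover,
\[
\bW_\infty(\nu_k,\hat\nu_k)\le\frac{\sqrt d}{2p}\le\frac{\eps}{2\ell},
\]
so that $\delta_\kappa(\nu_k)=0$. In (ii) we have $\delta_\kappa(\nu_k)\le3\ell\,\bW_1(\nu_k,\hat\nu_k)$. Both items now follow from Theorem~\ref{thm:main}\ref{it:all}.\qed

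\subsection{Proof of Proposition \ref{prop:unreg}}
Put $\delta:=\sum_kw_k\delta_\kappa(\nu_k)$. By the choice of $n_0$, Theorem~\ref{thm:main} gives $\Delta_{n_0}\le\alpha+\delta$. We also have $\eps n_0\ge224\,\kappa M$. Summing Lemma~\ref{lem:progress} over the window, we see that the selected index satisfies
\[
\cA_n\le\frac{\Delta_{n_0}}{\eps n_0}\le\frac{\alpha+\delta}{224\,\kappa M}.
\]
Since $\cE_n\le\min\cF$, inequality \eqref{eq:PL} gives $\cF(\mu^n)-\min\cF\le\alpha+2\delta$.

For $\gamma\in\Pi(\mu,\nu_k)$, we have
\[
\KL(\gamma|\mu\otimes\nu_k)+\KL(\mu|\fm)=\KL(\gamma|\fm\otimes\nu_k)\in[0,\log N].
\]
Hence $\cF_0\le\cF\le\cF_0+\alpha$, and the claim follows.\qed

\subsection{Proof of Proposition \ref{prop:lower}}
Let $\psi^*:=\sS_\fm0$. The pair $(\psi^*,\psi^*)$ is a fixed point of \eqref{eq:algo}, and both of its plans are equal to
\[
\pi^*=e^{(\psi^*(y)-c(x,y))/\eps}\,\fm\otimes\nu .
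\]
Their second marginal is $\nu$, so the duality gap vanishes there by Lemma~\ref{lem:gap}. Let $(X,Y)\sim\pi^*$. Given $Y=y$, the variable $X$ is Gaussian with mean $y$ and variance $\eps$, conditioned to lie in $[-1,1]$. In particular, $|X-Y|$ is stochastically dominated by the modulus of a centered Gaussian variable of variance $\eps$.

Consider the operator
\[
Kh(y):=\mathbb E\big[\,\mathbb E[h(Y)|X]\,\big|\,Y=y\big].
\]
It is a self-adjoint, positive semidefinite Markov operator on $L^2(\nu)$, with a smooth and strictly positive kernel. Its largest eigenvalue $\lambda$ on centered functions is therefore attained and smaller than $1$. It is positive because $\mathbb E[Y|X]$ is not constant. Testing with the identity function gives
\[
1-\lambda\le\frac{\mathbb E\Var(Y|X)}{\Var(Y)} .
\]
In case (i), $\Var(Y)=1/3$ and $\mathbb E\Var(Y|X)\le\mathbb E(Y-X)^2\le\eps$. In case (ii), $\Var(Y)=1$ and
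\[
\mathbb E\Var(Y|X)\le\mathbb E(Y-\operatorname{sign}X)^2\le4\,\mathbb P(|X-Y|\ge1)\le4e^{-1/(2\eps)} .
\]
This proves the two bounds on $\lambda$.

Let $h$ be a corresponding eigenfunction with $\|h\|_{L^2(\nu)}=1$. The formula $h=Kh/\lambda$ extends it to a smooth function on $[-1,1]$. By \eqref{eq:deriv} we have $\max|(\psi^*)'|<2$. Hence the initialization $(\psi^*+th,\psi^*-th)$ is $\ell$-Lipschitz for small $t$.

Both the one-step map \eqref{eq:algo} and the duality gap are smooth functions of $(\psi_1,\psi_2)\in C([-1,1])^2$. At the fixed point, a perturbation in the direction $(h,-h)$ changes $(\varphi_1,\varphi_2)$ to first order by $(-\mathbb E[h(Y)|X],\,\mathbb E[h(Y)|X])$. It thus leaves the barycenter unchanged to first order, and the derivative of the one-step map in this direction is $(Kh,-Kh)=\lambda(h,-h)$. Consequently, for fixed $n$ and $t\to0$,
\[
(\psi_1^n,\psi_2^n)=(\psi^*,\psi^*)+t\lambda^n(h,-h)+O(t^2)
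\]
in the uniform norm. Expanding \eqref{eq:gap} at $\mu=\mu^*$ to second order gives
\[
\Delta_n=\frac{t^2\lambda^{2n}}{2\eps}\,\mathbb E\Var(h(Y)|X)+O(t^3)=\frac{t^2\lambda^{2n}(1-\lambda)}{2\eps}+O(t^3).
\]
Therefore $\Delta_n/\Delta_0\to\lambda^{2n}$ as $t\to0$.\qed

\end{document}
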